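\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wrt}{\,{\rm d}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Functional calculus on UMD lattices]{The optimal angle of the functional
calculus for symmetric contraction semigroups on UMD lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
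Let $E$ be a UMD Banach function space with type and cotype indices $p_E$ and $q_E$,
and let $1<p<\infty$. We show that generators of symmetric contraction semigroups have a
bounded holomorphic functional calculus on $L^p(E)$ in every sector of angle larger than
$\max\{\arcsin|1-2/r|: r=p,p_E,q_E\}$. For each $E$ and $p$ this threshold is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a nonnegative self-adjoint operator on $L^2(\Omega,\nu)$, where $\nu$ is
$\sigma$-finite, and write $T_z=\exp(-z\cA)$ for $\Re z\geq0$. We call $(T_t)_{t>0}$ a
\emph{symmetric contraction semigroup}, and $\cA$ its generator, if each $T_t$ is
contractive on $L^r(\Omega,\nu)$ for all $1\leq r\leq\infty$. In that case
$T_t\otimes I_E$ is a contraction on the Bochner space $L^p(E)=L^p(\Omega,\nu;E)$ for every
Banach space $E$ and $1\leq p<\infty$. We omit ``$\otimes I_E$'' from now on.

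Put $\Sigma_\psi=\{\lambda\neq0:|\arg\lambda|<\psi\}$. For $m\in H^\infty(\Sigma_\psi)$
define $m(\cA)$ by the spectral theorem, with $m(0)=0$. We say that $\cA$ has a
\emph{bounded $H^\infty(\Sigma_\psi)$ calculus} on $L^p(E)$ if
\begin{equation}\label{eq:calc}
\|m(\cA)f\|_{L^p(E)}\leq C\|m\|_{H^\infty(\Sigma_\psi)}\|f\|_{L^p(E)}
\end{equation}
for all such $m$ and all $f\in(L^2\cap L^p)\otimes E$. Our subject is the following
problem: given $p$ and $E$, find the infimum of the angles $\psi$ for which
\eqref{eq:calc} holds for all generators $\cA$.

For $E=\C$ the answer is
$$
\phi^*_p=\arcsin|1-2/p|.
$$
This is a theorem of Carbonaro and Dragi\v{c}evi\'c \cite{CD}, which sharpened the
multiplier theorems of Stein \cite{Stein} and Cowling \cite{Cowling}. The lower bound comes
from the Ornstein--Uhlenbeck operator \cite{GMMST}. The complementary angle
$\pi/2-\phi_p^*$ had earlier been identified as the angle of analyticity by Bakry
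\cite{Bakry}, Liskevich and Perelmuter \cite{LP} and Kriegler \cite{Kriegler}, in
increasing generality.

For vector-valued functions the answer depends on the geometry of $E$. The connection
between analyticity and geometry was discovered by Pisier \cite{Pisier82}, and
\eqref{eq:calc} for the Laplacian on $\R$ already forces $E$ to be a UMD space. Results of
Hyt\"onen \cite{Hytonen}, Taggart \cite{Taggart} and Xu \cite{Xu} apply to complex
interpolation spaces between a Hilbert space and a UMD space. By a theorem of Rubio de
Francia \cite{RdF}, these include all UMD function spaces. For such spaces \eqref{eq:calc}
holds with \emph{some} $\psi<\pi/2$, see \cite{Xu}, but interpolation does not give the
right angle even when $E=\C$.

As far as we know, sharp angles are available only when $E$ is a Lebesgue space. For
$L^q$-valued Ornstein--Uhlenbeck semigroups, the dimension-free angle of analyticity was
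found by van Neerven, as reported in \cite{He}; see also \cite{OU}. Very recently He
\cite{He} solved the problem for $E=\ell^q$, where the answer is
$\max\{\phi^*_p,\phi^*_q\}$.

\subsection*{Main results}
We solve the problem for all UMD Banach function spaces. Let $p_E\in[1,2]$ be the supremum
of the Rademacher types of $E$, and let $q_E\in[2,\infty]$ be the infimum of its cotypes. Set
$$
\vartheta_{p,E}=\max\Big\{\Big|1-\frac2p\Big|,\ \frac2{p_E}-1,\ 1-\frac2{q_E}\Big\},
\qquad \phi^*_{p,E}=\arcsin\vartheta_{p,E},
\qquad \phi_{p,E}=\arccos\vartheta_{p,E}.
$$
If $1<p<\infty$ and $p_E>1$, then $\vartheta_{p,E}<1$. Every UMD space has $p_E>1$.

\begin{theorem}[Multiplier theorem]\label{t:main}
Let $E$ be a UMD Banach function space and $1<p<\infty$.
\begin{enumerate}[\rm(i)]
\item If $\psi>\phi^*_{p,E}$, then the generator of every symmetric contraction semigroup
satisfies \eqref{eq:calc}, with $C$ depending only on $p$, $E$ and $\psi$.
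\item If $\psi<\phi^*_{p,E}$, then \eqref{eq:calc} fails for the generator of the heat
semigroup on $\{-1,1\}^\N$.
\end{enumerate}
\end{theorem}

We make no assertion at the critical angle itself. There, H\"ormander-type theorems are
known for $E=\C$ \cite{CD} and $E=\ell^q$ \cite{He}.

The proof rests on an improvement of Stein's interpolation theorem for positive semigroups.
For a Banach function space $Y$ over $(\Omega,\nu)$ and $0<\theta<1$, let
$Y_\theta=Y^\theta(L^2)^{1-\theta}$ be the Calder\'on product, normed by
\begin{equation}\label{eq:cald}
\|f\|_{Y_\theta}=\inf\big\{\lambda:\ |f|\leq\lambda y^\theta a^{1-\theta},\ \
y,a\geq0,\ \ \|y\|_Y\leq1,\ \ \|a\|_2\leq1\big\}.
\end{equation}

\begin{theorem}[Interpolation theorem]\label{t:int}
Let $(T_t)$ and $(P_t)$ be strongly continuous semigroups of self-adjoint contractions on
$L^2(\Omega,\nu)$ such that $|T_tf|\leq P_t|f|$ for all $f$ and $t$. Let $Y$ be a Banach
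function space over $(\Omega,\nu)$, and suppose that $\|P_tf\|_Y\leq M\|f\|_Y$ for $t\geq0$
and $f\in L^2\cap Y$. Then, for $0<\theta<1$,
$$
\|T_zf\|_{Y_\theta}\leq M^\theta\|f\|_{Y_\theta},
\qquad |\arg z|\leq\arccos\theta,\quad f\in L^2\cap Y_\theta .
$$
\end{theorem}

The three lines theorem gives only the smaller angle $(1-\theta)\pi/2$.

\subsection*{Consequences}
Suppose that $E=\ell^{q_1}(\ell^{q_2}(\cdots\ell^{q_n}))$ with $1<q_j<\infty$. Then the optimal
angle is the largest of $\phi^*_p,\phi^*_{q_1},\dots,\phi^*_{q_n}$. For the Lorentz space
$E=L^{q,r}(0,1)$ with $1<q,r<\infty$ it is $\max\{\phi^*_p,\phi^*_q,\phi^*_r\}$, so it also
depends on the second index. Theorem~\ref{t:main} covers reflexive Orlicz spaces as well.

Theorem~\ref{t:int} has two further consequences. The first identifies the angle of
analyticity without the UMD assumption.

\begin{corollary}\label{c:lat}
Let $E$ be a Banach function space with $p_E>1$, and let $1<p<\infty$. Every symmetric
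contraction semigroup is uniformly bounded on $L^p(E)$ in each sector $\Sigma_\phi$ with
$\phi<\phi_{p,E}$. The angle $\phi_{p,E}$ cannot be increased.
\end{corollary}

The second concerns scalar semigroups that need not be contractive on any $L^r$ with
$r\neq2$, such as Schr\"odinger semigroups with negative potentials. For second order
elliptic operators, sectors of analyticity under form-boundedness assumptions were
obtained in \cite{LSV}.

\begin{corollary}\label{c:bdd}
Let $(T_t)$ and $(P_t)$ be as in Theorem~\ref{t:int}, with $Y=L^r$ and $1\leq r\leq\infty$.
If $p$ lies strictly between $2$ and $r$, and $\theta=(1-2/p)/(1-2/r)$, then
$\|T_z\|_{p\to p}\leq M^\theta$ for $|\arg z|\leq\arccos\theta$. The angle is optimal for
all such $p$ and $r$.
\end{corollary}

In particular, the Liskevich--Perelmuter angle persists when contractivity on $L^1$ is
weakened to uniform boundedness.

\subsection*{Outline of the proof}
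As in \cite{CD}, the multiplier theorem is deduced from a bilinear estimate along complex
rays (Theorem~\ref{t:bil}). Given the known square function estimates, it is enough to
bound the diagonal operator $(f_k)\mapsto(T_{2^kz}f_k)$ on $L^p(E(\ell^2))$.

By a theorem of Pisier, $E=F_\theta$ for some function space $F$ whenever
$\theta>\vartheta_{p,E}$. This suffices for Corollary~\ref{c:lat}. It does not suffice for
the diagonal operator, since nothing guarantees that $F$ is a UMD space. We therefore
change the norm. We evaluate $f_k$ at time $2^k$ along the path of the associated Markov
chain, and apply Pisier's theorem to the resulting lattice $\cX$, so that
$\cX=\cY_\theta$. Decoupling inequalities in $E$ and in its dual show that the diagonal
semigroup is bounded on $\cY$ for small real times. Theorem~\ref{t:int} then gives the
estimate on $\cX$ for complex times.

\subsection*{Organization of the paper}
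Section~\ref{s:prep} collects known results and a reduction to finite dimensions. In
Section~\ref{s:bil} we state the bilinear embedding and derive Theorem~\ref{t:main} from
it. Theorem~\ref{t:int} and its corollaries are proved in Section~\ref{s:int}. The lattice
$\cX$ is studied in Section~\ref{s:path}, and the bilinear embedding is proved in
Section~\ref{s:end}.

\section{Preparation}\label{s:prep}

We write $r'=r/(r-1)$ and $\sk fg=\int f\bar g$, the integral being taken in all the
variables. A \emph{Banach function space} $Y$ is a complex Banach lattice of measurable
functions on a $\sigma$-finite measure space that is an order ideal, contains a strictly
positive function and has the Fatou property. Its K\"othe dual is denoted by $Y'$. The norm
of $(h_k)_{k=1}^N$ in $E(\ell^2_N)$ is $\|(\sum_k|h_k|^2)^{1/2}\|_E$.

The following facts are due to Calder\'on \cite{Calderon} and Lozanovskii \cite{Loz}; see
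also \cite{Schep}.

\begin{lemma}\label{l:cl}
The space $Y_\theta$ is a Banach function space, the infimum in \eqref{eq:cald} is
attained, and $(Y_\theta)'=(Y')_\theta$ isometrically. If $1/p=\theta/r+(1-\theta)/2$ and
$F$ is a finite-dimensional function space, then $(L^r(F))_\theta=L^p(F_\theta)$
isometrically.
\end{lemma}

If $|f|\leq y^\theta a^{1-\theta}$ with $\|y\|_Y\leq 1$, then
$\|f1_B\|_{Y_\theta}\leq\|a1_B\|_2^{1-\theta}$. Hence $Y_\theta$ is order continuous. In
particular, $L^2\cap Y_\theta$ is dense in $Y_\theta$, and $(Y_\theta)'$ is the full dual.

Throughout the paper, we associate with $\theta\in(0,1)$ the conjugate exponents
$$
s=\frac2{1+\theta},\qquad s'=\frac2{1-\theta}.
$$
We say that a function space $X$ is \emph{$\theta$-admissible} if it is $s$-convex and
$s'$-concave with constants one, that is,
$$
\Big\|\Big(\sum|h_j|^s\Big)^{1/s}\Big\|_X\leq\Big(\sum\|h_j\|_X^s\Big)^{1/s},
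\qquad
\Big(\sum\|h_j\|_X^{s'}\Big)^{1/s'}\leq\Big\|\Big(\sum|h_j|^{s'}\Big)^{1/s'}\Big\|_X .
$$
This property passes to sublattices, to $X'$, to $X(\ell^2_N)$ and, if $s\leq p\leq s'$,
to $L^p(X)$.

\begin{proposition}[Pisier \cite{Pisier79}]\label{p:pis}
If $X$ is $\theta$-admissible, then $X=Y_\theta$ isometrically for some Banach function
space $Y$.
\end{proposition}

If $\vartheta_{p,E}<\theta<1$, then $s<\min\{p,p_E\}$ and $s'>\max\{p,q_E\}$. By
\cite[Theorem~1.f.7 and Proposition~1.d.8]{LT}, the space $E$ then has an equivalent
$\theta$-admissible lattice norm. Being $s'$-concave, $E$ is order continuous, so simple
functions are dense in it.

Next we recall the calculus with a nonoptimal angle.

\begin{proposition}[Xu \cite{Xu}]\label{p:xu}
Let $E$ be a UMD function space and $1<p<\infty$. The generator of a symmetric contraction
semigroup has a bounded $H^\infty(\Sigma_\psi)$ calculus on $L^p(E)$ for some $\psi<\pi/2$.
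\end{proposition}

Let $\eta(\lambda)=\lambda^{1/4}e^{-\lambda}$. For $\psi<\pi/2$, the finite sums
$\sum_k\pm\eta(2^kb\,\cdot)$ are bounded on $\Sigma_\psi$, uniformly in $b>0$ and in the
signs. Proposition~\ref{p:xu} and Khintchine's inequality therefore give
\begin{equation}\label{eq:sq}
\sup_{b>0}\Big\|\Big(\sum_{k\in\mathbb Z}|\eta(2^kb\cA)f|^2\Big)^{1/2}\Big\|_{L^p(E)}
\leq C\|f\|_{L^p(E)}.
\end{equation}
The same holds on $L^{p'}(E')$.

\subsection*{Martingale inequalities}
Let $W$ be a UMD space, $1<p<\infty$, $(\cF_k)_{k=0}^N$ a filtration, and $(\varepsilon_k)$
independent random signs. We use two theorems, whose constants depend only on $p$ and on
the UMD constant of $W$; see \cite[Chapter~4]{HNVW}.

The first is Bourgain's extension \cite{Bourgain} of Stein's inequality: for arbitrary
$W$-valued $H_k$,
$$
\Big\|\sum\varepsilon_k\EE(H_k|\cF_k)\Big\|_{L^p(W)}\lesssim
\Big\|\sum\varepsilon_kH_k\Big\|_{L^p(W)}.
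$$

The second is the decoupling inequality of McConnell \cite{McConnell} and Hitczenko. Let
$(d_k)$ be a $W$-valued martingale difference sequence. On an extension of the probability
space, let $(\tilde d_k)$ be conditionally independent given $\cF_N$, the law of
$\tilde d_k$ given $\cF_N$ being the law of $d_k$ given $\cF_{k-1}$. Then the $L^p(W)$
norms of $\sum d_k$ and $\sum\tilde d_k$ are comparable.

\begin{lemma}\label{l:mart}
Let $E$ be a finite-dimensional $\theta$-admissible function space, $s\leq p\leq s'$, and
$Z=L^p(E(\ell^2_N))$ over a probability space. For bounded $E$-valued random variables $h_k$,
\begin{equation}\label{eq:stein}
\big\|\big(\EE(h_k|\cF_k)\big)_k\big\|_Z\lesssim\|(h_k)_k\|_Z .
\end{equation}
If each $h_k$ is $\cF_k$-measurable, then also
\begin{equation}\label{eq:dec}
\big\|\big(\EE(|h_k|^s|\cF_{k-1})^{1/s}\big)_k\big\|_Z
\lesssim\|(h_k)_k\|_Z\lesssim
\big\|\big(\EE(|h_k|^{s'}|\cF_{k-1})^{1/s'}\big)_k\big\|_Z .
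\end{equation}
The constants depend only on $p$ and on the UMD constant of $W=E(\ell_N^2)$.
\end{lemma}

\begin{proof}
Let $(e_k)$ be the standard basis of $\ell^2_N$. The norm of
$\sum\varepsilon_kh_k\otimes e_k$ in $W$ does not depend on the signs. Hence
\eqref{eq:stein} is Bourgain's inequality for $H_k=h_k\otimes e_k$.

For \eqref{eq:dec}, adjoin $\varepsilon_1,\dots,\varepsilon_k$ to $\cF_k$ and decouple
$d_k=\varepsilon_kh_k\otimes e_k$. We obtain $\tilde H=(\tilde h_k)_k$ with
$$
\|\tilde H\|_Z\sim\|(h_k)_k\|_Z,
\qquad
\EE(|\tilde h_k|^r|\cF_N)=\EE(|h_k|^r|\cF_{k-1})\quad(r>0).
$$
Since $W$ is $\theta$-admissible and $s\leq p\leq s'$,
$$
\big\|\EE(|\tilde H|^s|\cF_N)^{1/s}\big\|_W
\leq\EE(\|\tilde H\|_W^p|\cF_N)^{1/p}
\leq\big\|\EE(|\tilde H|^{s'}|\cF_N)^{1/s'}\big\|_W .
$$
It remains to take $L^p$ norms.
\end{proof}

If $E$ is a UMD function space, then so is $E(\ell^2)$ \cite{RdF}. The constants in
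Lemma~\ref{l:mart} are thus uniform in $N$, over all finite-dimensional sublattices of $E$,
and over the duals of these sublattices.

\subsection*{Finite models}
A \emph{finite model} for $E$ consists of:
\begin{itemize}
\item a finite probability space $(\Omega,\nu)$ without null points;
\item a self-adjoint semigroup $(T_t)$ and a symmetric Markov semigroup $(P_t)$ on it, with
$|T_tf|\leq P_t|f|$;
\item a sublattice $E_0\subset E$ spanned by finitely many disjoint indicator functions.
\end{itemize}
We identify $E_0$ with a function space over $\{1,\dots,d\}$ with counting measure.

\begin{lemma}\label{l:fin}
Suppose that simple functions are dense in $E$. Let $1<p<\infty$ and $\Re z_k>0$. If
$$
\|(T_{z_k}f_k)_k\|_{L^p(E(\ell^2_N))}\leq C\|(f_k)_k\|_{L^p(E(\ell^2_N))}
$$
holds in every finite model for $E_0$-valued $f_k$, then it holds for every symmetric
contraction semigroup and all $f_k\in(L^2\cap L^p)\otimes E$.
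\end{lemma}

\begin{proof}
By density and Fatou's lemma we may take the $f_k$ simple and $E_0$-valued. Let $\Pi$ be
the averaging projection onto the span of finitely many disjoint indicators of sets of
finite positive measure, chosen so that $\Pi f_k=f_k$. For $h>0$ put $Q=\Pi T_h\Pi$.

On the range of $\Pi$, the operator $Q$ is a self-adjoint matrix whose absolute row sums
are at most one. Replace its entries by their moduli, and increase the diagonal until all
row sums equal one. This gives a symmetric Markov matrix $R$, and $\exp(-t(I-R)/h)$
dominates $\exp(-t(I-Q)/h)$. After normalizing the measure we have a finite model.

Now let $\Pi\to I$ strongly, and then let $h\to0$. By the spectral theorem,
$\exp(-z_k(I-Q)/h)f_k\to T_{z_k}f_k$ in $L^2(E_0)$. Fatou's lemma completes the proof.
\end{proof}

\section{Bilinear embedding and proof of the multiplier theorem}\label{s:bil}

The following estimate will be established in Section~\ref{s:end}.

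\begin{theorem}[Bilinear embedding]\label{t:bil}
Let $E$ be a UMD function space, $1<p<\infty$ and $|\phi|<\phi_{p,E}$. For every symmetric
contraction semigroup there is $C>0$ such that
$$
\int_0^\infty\big|\sk{(t\cA)^{1/2}T_{te^{i\phi}}f}{g}\big|\frac{\wrt t}t
\leq C\|f\|_{L^p(E)}\|g\|_{L^{p'}(E')}
$$
for all $f\in(L^2\cap L^p)\otimes E$ and $g\in(L^2\cap L^{p'})\otimes E'$.
\end{theorem}

\subsection*{Proof of Theorem~\ref{t:main}(i)}
The passage from estimates of this kind to a functional calculus goes back to \cite{CDMY}.
Choose $\beta$ and $\phi$ with
$$
\phi^*_{p,E}<\beta<\min\{\psi,\pi/2\},\qquad \pi/2-\beta<\phi<\phi_{p,E}.
$$
For $m\in H^\infty(\Sigma_\psi)$ and $\lambda>0$, Cauchy's formula gives
$$
m(\lambda)=\frac{\lambda^{1/2}}{2\pi i}\int_{\partial\Sigma_\beta}
\frac{m(w)w^{-1/2}}{w-\lambda}\wrt w .
$$
If $\arg w=\pm\beta$, then $\Re(e^{\pm i\phi}w)=-c|w|$ with $c=-\cos(\phi+\beta)>0$. Thus
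$$
\frac1{\lambda-w}=e^{\pm i\phi}\int_0^\infty
\exp\big(-te^{\pm i\phi}(\lambda-w)\big)\wrt t .
$$
Insert this in Cauchy's formula. Since
$\int_0^\infty r^{-1/2}e^{-ctr}\wrt r=\sqrt{\pi/(ct)}$, Fubini's theorem yields
$$
m(\lambda)=\sum_\pm\int_0^\infty M_\pm(t)\,(t\lambda)^{1/2}
\exp(-te^{\pm i\phi}\lambda)\frac{\wrt t}t,
\qquad \|M_\pm\|_\infty\leq c^{-1/2}\|m\|_{H^\infty(\Sigma_\psi)}.
$$
The integrals of the absolute values are bounded uniformly in $\lambda$. We may therefore
integrate against the spectral measure, and Theorem~\ref{t:bil} gives \eqref{eq:calc}.

Finally, a countable direct sum of symmetric contraction semigroups is again one. Hence the
best constants in \eqref{eq:calc} cannot be unbounded along any sequence of generators.
\qed

\medskip
For the lower bound we combine the translation argument that He \cite{He} used for
$\ell^q$ with the Maurey--Pisier theorem. The heat semigroup on $\{-1,1\}^\N$ multiplies
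the Walsh function $\prod_{j\in S}x_j$ by $e^{-z|S|}$.

\begin{proposition}\label{p:low}
Let $E$ be a function space with $p_E>1$, let $1<p<\infty$ and $0<\phi<\pi/2$. Suppose that
the heat operators $T_z$ on $\{-1,1\}^\N$ are bounded on $L^p(E)$ whenever $\arg z=\phi$.
Then $\cos\phi\geq\vartheta_{p,E}$.
\end{proposition}

\begin{proof}
Let $r\in\{p,p_E,q_E\}\setminus\{2\}$ and $\arg z=\phi$. We claim that the norms of $T_z$
on $L^r(\{-1,1\}^n)$ are bounded in $n$. This is clear if $r=p$. Otherwise $E$ is
infinite-dimensional, and it contains the spaces $\ell^r_m$ uniformly: apply \cite{MP} to
the real part of $E$ and complexify. Given $f$ on $\{-1,1\}^n$, define
$F(x)=f(x\,\cdot)\in L^r(\{-1,1\}^n)$. For every $x$ we have $\|F(x)\|_r=\|f\|_r$ and
$\|T_zF(x)\|_r=\|T_zf\|_r$. The claim follows.

By testing on product functions we conclude that $T_z$ is a contraction on
$L^r(\{-1,1\})$. As $w\to0$ in $\C$,
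$$
\|1+wx\|_r^r=1+\frac{r^2}4\big(|w|^2+(1-2/r)\Re w^2\big)+o(|w|^2).
$$
So the quadratic form in parentheses does not increase when $w$ is replaced by $e^{-z}w$.
Differentiating along the ray at $z=0$ gives
$$
\cos\phi\,|w|^2+(1-2/r)\Re(e^{i\phi}w^2)\geq0,\qquad w\in\C .
$$
This means that $\cos\phi\geq|1-2/r|$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}(ii)}
Suppose that \eqref{eq:calc} holds for the heat semigroup with some $\psi<\pi/2$. If
$\arg z=\pi/2-\psi$, then $e^{-z\lambda}$ is bounded on $\Sigma_\psi$. The projection onto
the kernel of the generator is the expectation, which is also bounded on $L^p(E)$. Hence
$T_z$ is bounded, and Proposition~\ref{p:low} gives $\sin\psi\geq\vartheta_{p,E}$. \qed

\section{Proof of the interpolation theorem}\label{s:int}

The angle $\arccos\theta$ comes from an inequality on two points. The reduction of form
inequalities to two points is a technique from \cite{LP,CD}. We carry it out with simple
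functions, as in \cite{HKV}.

\begin{lemma}\label{l:two}
Let $T$ and $P$ be bounded self-adjoint operators on $L^2(\Omega,\nu)$ with
$|Tf|\leq P|f|$ for all $f$. Let $|\phi|\leq\arccos\theta$. If $v\in L^2$ and $u$ is real
and bounded, then
$$
\Re\big(e^{i\phi}\sk{T(ve^{\theta u})}{ve^{-\theta u}}\big)
\leq\cos\phi\,\sk{P(|v|e^u)}{|v|e^{-u}}.
$$
\end{lemma}

\begin{proof}
For $\sigma,\tau\in\R$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Re\big(e^{i\phi}\cosh(\theta\sigma+i\tau)\big)
&=\cos\phi\cosh(\theta\sigma)\cos\tau-\sin\phi\sinh(\theta\sigma)\sin\tau\\
&\leq\big(\cos^2\phi+\sinh^2(\theta\sigma)\big)^{1/2}.
\end{align*}
Since $|\sinh(\theta\sigma)|\leq\theta|\sinh\sigma|\leq\cos\phi\,|\sinh\sigma|$, we obtain
\begin{equation}\label{eq:two}
\Re\big(e^{i\phi}\cosh(\theta\sigma+i\tau)\big)\leq\cos\phi\cosh\sigma .
\end{equation}

By continuity we may assume that $v=\sum v_j1_{B_j}$, and that $u=u_j$ on $B_j$, for
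finitely many disjoint sets $B_j$ of finite measure. Write
$$
v_k\bar v_j\sk{T1_{B_k}}{1_{B_j}}=\rho_{jk}e^{i\tau_{jk}},
\qquad 0\leq\rho_{jk}\leq|v_kv_j|\sk{P1_{B_k}}{1_{B_j}}.
$$
This matrix is Hermitian. Averaging the terms $(j,k)$ and $(k,j)$ therefore gives
$$
\sk{T(ve^{\theta u})}{ve^{-\theta u}}
=\sum_{j,k}\rho_{jk}\cosh\big(\theta(u_k-u_j)+i\tau_{jk}\big).
$$
In the same way,
$$
\sk{P(|v|e^u)}{|v|e^{-u}}=\sum_{j,k}|v_kv_j|\sk{P1_{B_k}}{1_{B_j}}\cosh(u_k-u_j).
$$
Now apply \eqref{eq:two} to each term.
\end{proof}

We extend positive operators on $L^2$ to all nonnegative measurable functions by monotone
limits. By the Fatou property, bounds on $L^2\cap Y$ then extend to $Y$.

\begin{proposition}\label{p:disc}
Let $T$ and $P$ be as in Lemma~\ref{l:two}, and suppose that $P$ is contractive on $L^2$
and on $Y$. Then $\exp(-z(I-T))$ is contractive on $Y_\theta$ for
$|\arg z|\leq\arccos\theta$.
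\end{proposition}

\begin{proof}
By H\"older's inequality, $P(y^\theta a^{1-\theta})\leq(Py)^\theta(Pa)^{1-\theta}$. Hence
$T$ extends to a contraction on $Y_\theta$. Let $f\in Y_\theta$ and $g\in(Y_\theta)'$ be
unit vectors with $\sk fg=1$. By the Lumer--Phillips theorem, it suffices to prove that
\begin{equation}\label{eq:lp}
\Re\big(e^{i\phi}\sk{Tf}g\big)\leq\cos\phi,\qquad|\phi|\leq\arccos\theta .
\end{equation}

By Lemma~\ref{l:cl} we can write $|f|=y^\theta a^{1-\theta}$ and
$|g|=w^\theta b^{1-\theta}$, where $y,w,a,b\geq0$ lie in the unit balls of
$Y,Y',L^2,L^2$, respectively. Then
$$
1=\sk fg\leq\int(yw)^\theta(ab)^{1-\theta}
\leq\Big(\int yw\Big)^\theta\Big(\int ab\Big)^{1-\theta}\leq1 .
$$
Equality holds throughout, so $f\bar g\geq0$, $a=b$ and $yw=a^2$. On $\{a>0\}$ define
$u=\log(y/a)$ and $v=af/|f|$, and put $u=v=0$ elsewhere. Then
$$
f=ve^{\theta u},\qquad g=ve^{-\theta u},\qquad |v|e^u\leq y,\qquad |v|e^{-u}\leq w .
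$$
Let $f_n$ and $g_n$ be the restrictions of $f$ and $g$ to $\{|u|\leq n\}$. By
Lemma~\ref{l:two},
$$
\Re\big(e^{i\phi}\sk{Tf_n}{g_n}\big)\leq\cos\phi\,\sk{Py}w\leq\cos\phi .
$$
By order continuity, $f_n\to f$ in $Y_\theta$ and $g_n\to g$ in $(Y')_\theta$. This proves
\eqref{eq:lp}.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:int}}
The lattice norm $\sup_{t\geq0}\|P_t|f|\|_Y$ has the Fatou property, lies between
$\|f\|_Y$ and $M\|f\|_Y$, and makes every $P_t$ a contraction. Passing to it increases the
norm of $Y_\theta$ by a factor of at most $M^\theta$. So we may assume that $M=1$.

By Proposition~\ref{p:disc}, the operator $\exp(-z(I-T_h)/h)$ is contractive on $Y_\theta$
for each $h>0$. As $h\to0$, it converges to $T_z$ strongly on $L^2$. Pass to an almost
everywhere convergent subsequence and use the Fatou property of $Y_\theta$. \qed

\subsection*{Proof of Corollary~\ref{c:lat}}
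Let $\theta=\cos\phi>\vartheta_{p,E}$, and renorm $E$ so that it is $\theta$-admissible.
Consider a finite model. By Proposition~\ref{p:pis}, $E_0=F_\theta$ for some $F$. Since
$\theta>|1-2/p|$, Lemma~\ref{l:cl} gives $L^p(E_0)=(L^r(F))_\theta$ with
$r\in(1,\infty)$. Markov operators are contractive on $L^r(F)$. By Theorem~\ref{t:int},
$T_z$ is therefore contractive on $L^p(E_0)$ for $|\arg z|\leq\phi$. Now apply
Lemma~\ref{l:fin} with $N=1$. Optimality follows from Proposition~\ref{p:low}. \qed

\subsection*{Proof of Corollary~\ref{c:bdd}}
The estimate holds because $(L^r)_\theta=L^p$. For optimality, put $\alpha_r=1-2/r$ and
consider
$$
\cA=-\frac{{\rm d}^2}{{\rm d}x^2}-2\frac{\rm d}{{\rm d}x}-1+\alpha_r^2
\qquad\text{on }L^2(\R,e^{2x}\wrt x).
$$
The isometry $f\mapsto e^{2x/p}f$ onto $L^p(\R,{\rm d}x)$ turns $\cA$ into the Fourier
multiplier with symbol $\alpha_r^2-(\alpha_p+i\xi)^2$. Thus $\exp(-t\cA)$ is positive,
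self-adjoint, and contractive on $L^2$ and on $L^r$. The largest argument of the symbol is
$\arcsin|\alpha_p/\alpha_r|=\arcsin\theta$. So on $L^p$ the semigroup is unbounded along
every ray with $\arccos\theta<|\arg z|<\pi/2$. \qed

\section{A lattice norm along the paths of the chain}\label{s:path}

In this section $E$ is a $\theta$-admissible UMD function space and $s\leq p\leq s'$.
Implicit constants depend only on $p$, $\theta$ and $E$. We fix a finite model, a number
$b>0$ and $N\in\N$, and we put $t_k=2^kb$.

Let $(\xi_t)_{t\geq0}$ be the stationary Markov chain on $(\Omega,\nu)$ with transition
semigroup $(P_t)$. Its past and future are
$$
\cF_t=\sigma(\xi_r:r\leq t),\qquad \cG_t=\sigma(\xi_r:r\geq t).
$$
By the Markov property and reversibility, for $t\leq\tau$,
\begin{equation}\label{eq:rota}
\EE(y(\xi_\tau)|\cF_t)=(P_{\tau-t}y)(\xi_t),
\qquad
\EE(y(\xi_t)|\cG_\tau)=(P_{\tau-t}y)(\xi_\tau).
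\end{equation}
These are the identities behind Rota's dilation \cite{Rota}. Over the probability space of
the chain, set
$$
Z=L^p(E_0(\ell_N^2)),\qquad Z'=L^{p'}(E_0'(\ell^2_N)).
$$
Lemma~\ref{l:mart} applies to both spaces. After reversing the order of the indices, it
applies to decreasing filtrations as well.

We regard a sequence $f=(f_k)_{k=1}^N$ of functions $\Omega\to\C^d$ as a scalar function on
$$
\Lambda=\{1,\dots,N\}\times\Omega\times\{1,\dots,d\}.
$$
The set $\Lambda$ carries the product of $\nu$ with the two counting measures. Define a
function space $\cX$ over $\Lambda$ by
$$
\|f\|_\cX=\big\|\big(f_k(\xi_{t_k})\big)_k\big\|_Z .
$$
It is isometric to a sublattice of $Z$, and so it is $\theta$-admissible. By
Proposition~\ref{p:pis} and Lemma~\ref{l:cl}, there is a function space $\cY$ over
$\Lambda$ such that
\begin{equation}\label{eq:XY}
\cX=\cY_\theta,\qquad\cX'=(\cY')_\theta .
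\end{equation}

We first describe $\cX'$ and compare the new norms with the original ones.

\begin{lemma}\label{l:X}
For all functions $f,g$ on $\Lambda$:
\begin{enumerate}[\rm(i)]
\item $\|g\|_{\cX'}\leq\|(g_k(\xi_{t_k}))_k\|_{Z'}\lesssim\|g\|_{\cX'}$;
\item $\|(T_{t_k}f_k)_k\|_\cX\lesssim\|f\|_{L^p(\Omega;E_0(\ell^2_N))}$ and
$\|(T_{t_k}g_k)_k\|_{\cX'}\lesssim\|g\|_{L^{p'}(\Omega;E_0'(\ell^2_N))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\xi_t$ has law $\nu$, so the first inequality in (i) follows from H\"older's
inequality. For the second, take $h\in Z$ and define $f$ by
$f_k(\xi_{t_k})=\EE(h_k|\xi_{t_k})$. By the Markov property,
$$
\EE(h_k|\xi_{t_k})=\EE\big(\EE(h_k|\cG_{t_k})\,\big|\,\cF_{t_k}\big).
$$
Two applications of \eqref{eq:stein} give $\|f\|_\cX\lesssim\|h\|_Z$. The pairing of $h$
with $(g_k(\xi_{t_k}))_k$ equals $\sk fg$, and (i) follows.

By \eqref{eq:rota},
$$
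|T_{t_k}f_k|(\xi_{t_k})\leq\EE\big(|f_k|(\xi_0)\,\big|\,\cG_{t_k}\big).
$$
Together with \eqref{eq:stein}, this proves the first estimate in (ii). The second follows
from the same argument in $Z'$ and from (i).
\end{proof}

The next proposition is the central step. For $u\geq0$ let $U_uf=(P_{ut_k}f_k)_k$.

\begin{proposition}\label{p:Y}
There is $M=M(p,\theta,E)\geq1$ such that $\|U_u\|_{\cY\to\cY}\leq M$ for $0\leq u\leq2$.
\end{proposition}

\begin{proof}
Put $R_k=P_{ut_k/2}$ and $\tau_k=t_k+ut_k/2$, so that
$$
t_k\leq\tau_k\leq t_{k+1}.
$$
Let $y,w\geq0$ lie in the unit balls of $\cY$ and $\cY'$, respectively. Since $U_u$ is
positive, it suffices to bound the finite number
$$
D=\sk{U_uy}w=\sum_k\sk{R_ky_k}{R_kw_k}.
$$
Define random vectors in $\C^d$, with all operations taken coordinatewise, by
$$
h_k=y_k(\xi_{t_k})^{1/s}\,(R_kw_k)(\xi_{\tau_k})^{1/s'},
\qquad
h_k^*=w_k(\xi_{t_k})^{1/s}\,(R_ky_k)(\xi_{\tau_k})^{1/s'}.
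$$
We estimate their norms from below and from above.

\smallskip
\emph{Conditioning on the future.} Put $\tau_0=0$. Both $h_k$ and $h_k^*$ are
$\cG_{\tau_{k-1}}$-measurable. By \eqref{eq:rota},
\begin{align*}
\EE(h_k^s|\cG_{\tau_k})^{1/s}&=\big((R_ky_k)^{1/s}(R_kw_k)^{1/s'}\big)(\xi_{\tau_k}),\\
\EE((h_k^*)^s|\cG_{\tau_k})^{1/s}&=\big((R_kw_k)^{1/s}(R_ky_k)^{1/s'}\big)(\xi_{\tau_k}).
\end{align*}
The product of these two expressions is $(R_ky_k\cdot R_kw_k)(\xi_{\tau_k})$. Hence the
pairing of the two sequences equals $D$. Apply H\"older's inequality, and then the first
inequality in \eqref{eq:dec}, in $Z$ and in $Z'$, for the filtration
$\cG_{\tau_N}\subset\dots\subset\cG_{\tau_0}$. This gives
\begin{equation}\label{eq:D}
D\lesssim\|h\|_Z\|h^*\|_{Z'} .
\end{equation}

\smallskip
\emph{Conditioning on the past.} Both $h_k$ and $h_k^*$ are also
$\cF_{t_{k+1}}$-measurable. Set
$$
a=(y\cdot U_uw)^{1/2},\qquad a^*=(w\cdot U_uy)^{1/2}.
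$$
Each of these functions has norm $D^{1/2}$ in $L^2(\Lambda)$. Since $1/s=\theta+1/s'$ and
$1/s'=(1-\theta)/2$, formula \eqref{eq:rota} gives
$$
\EE(h_k^{s'}|\cF_{t_k})^{1/s'}
=\big(y_k^{1/s}(R_k^2w_k)^{1/s'}\big)(\xi_{t_k})
=\big(y_k^\theta a_k^{1-\theta}\big)(\xi_{t_k}).
$$
By the second inequality in \eqref{eq:dec} and by \eqref{eq:XY},
$$
\|h\|_Z\lesssim\|y^\theta a^{1-\theta}\|_\cX\leq D^{(1-\theta)/2}.
$$
The same computation in $Z'$, followed by Lemma~\ref{l:X}(i), shows that
$$
\|h^*\|_{Z'}\lesssim\|w^\theta(a^*)^{1-\theta}\|_{\cX'}\leq D^{(1-\theta)/2}.
$$
Now \eqref{eq:D} reads $D\lesssim D^{1-\theta}$. Hence $D\lesssim1$.
\end{proof}

\section{Proof of Theorem~\ref{t:bil}}\label{s:end}

Choose $\theta$ with $\vartheta_{p,E}<\theta<\cos\phi$, and renorm $E$ so that it is
$\theta$-admissible. Then $s<p<s'$, and Section~\ref{s:path} applies.

\begin{proposition}\label{p:lac}
Let $|\arg\zeta|\leq\arccos\theta$. There is $C=C(p,\theta,E,\zeta)$ such that
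$$
\big\|(T_{(2+\zeta)t_k}f_k)_k\big\|_{L^p(E(\ell^2_N))}\leq C\|(f_k)_k\|_{L^p(E(\ell^2_N))},
\qquad t_k=2^kb,
$$
for every symmetric contraction semigroup, all $b>0$ and $N\in\N$, and all
$f_k\in(L^2\cap L^p)\otimes E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:fin} we may work in a finite model. Let $V_zf=(T_{zt_k}f_k)_k$. By
Proposition~\ref{p:Y} and the semigroup law,
$$
\|U_u\|_{\cY\to\cY}\leq Me^{\omega u}\quad(u\geq0),\qquad \omega=\tfrac12\log M .
$$
The semigroups $e^{-\omega u}V_u$ and $e^{-\omega u}U_u$ on $L^2(\Lambda)$ satisfy the
hypotheses of Theorem~\ref{t:int} with $Y=\cY$. In view of \eqref{eq:XY},
$$
\|V_\zeta\|_{\cX\to\cX}\leq M^\theta e^{\omega\Re\zeta}.
$$
Therefore
$$
|\sk{V_{2+\zeta}f}g|=|\sk{V_\zeta V_1f}{V_1g}|
\leq M^\theta e^{\omega\Re\zeta}\|V_1f\|_\cX\|V_1g\|_{\cX'} .
$$
Lemma~\ref{l:X}(ii) and duality finish the proof.
\end{proof}

Since $|\phi|<\arccos\theta$, we can choose $\rho>0$ so large that
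$\zeta=\rho e^{i\phi}-4$ satisfies $|\arg\zeta|\leq\arccos\theta$. Recall that
$\eta(\lambda)^2=\lambda^{1/2}e^{-2\lambda}$. Substitute $t=\rho t_k$, where $t_k=2^kb$
with $k\in\mathbb Z$ and $1\leq b<2$. This gives
$$
\int_0^\infty\big|\sk{(t\cA)^{1/2}T_{te^{i\phi}}f}{g}\big|\frac{\wrt t}t
=\rho^{1/2}\int_1^2\sum_{k\in\mathbb Z}
\big|\sk{T_{(2+\zeta)t_k}\eta(t_k\cA)f}{\eta(t_k\cA)g}\big|\frac{\wrt b}b .
$$
Fix $b$ and a finite interval of indices $k$, and remove the absolute values by means of
unimodular factors. By H\"older's inequality and Proposition~\ref{p:lac}, the corresponding
partial sum is at most
$$
C\,\Big\|\Big(\sum_k|\eta(t_k\cA)f|^2\Big)^{1/2}\Big\|_{L^p(E)}
\Big\|\Big(\sum_k|\eta(t_k\cA)g|^2\Big)^{1/2}\Big\|_{L^{p'}(E')} .
$$
By \eqref{eq:sq}, this is at most a constant times $\|f\|_{L^p(E)}\|g\|_{L^{p'}(E')}$,
uniformly in $b$ and in the interval. This proves Theorem~\ref{t:bil}, and with it
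Theorem~\ref{t:main}. \qed

\end{document}
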